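\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ancient solutions to the MCF in the Minkowski plane]{Ancient solutions to the mean curvature flow in the Minkowski plane $\R^{1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Halldorsson's classification of the translating, rotating and contracting curves in $\R^{1,1}$ to ancient solutions of the mean curvature flow that need not be self-similar. If the ends of a solution do not change type, it is determined by the motion of its light-like asymptotes and at most two real parameters. The range of the parameters is given by an integral test of iterated logarithm type. In particular, we find all positive ancient solutions of $u_t=(\log u)_{xx}$ on the line.
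\end{abstract}

\maketitle

\section{Introduction}

The Minkowski plane $\R^{1,1}$ carries the metric $dx^2-dy^2=d\xi\,d\eta$, where $\xi=x+y$ and $\eta=x-y$. Entire space-like graphs $\Gamma_t=\{y=y(x,t)\}$ move by the mean curvature flow (MCF) when
\begin{equation}\label{mcf}
y_t=\frac{y_{xx}}{1-y_x^2},\qquad |y_x|<1,\qquad x\in\R .
\end{equation}
A smooth solution is \emph{ancient} if it is defined for $-\infty<t<T$, where $T\le\infty$.

Halldorsson \cite{H} classified the self-similar solutions of \eqref{mcf}. Those that do not expand are ancient. Our aim is to remove self-similarity from this part of his theorem, without assuming bounds on the curvature or the gradient.

Each end of $\Gamma_t$ is asymptotic to a line $\xi=\text{const}$, to a line $\eta=\text{const}$, or to neither. If the alternative at each end is the same for all $t$, then up to reflections the solution is of one of two types:
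\begin{itemize}
\item \emph{Strip type:} on $\Gamma_t$ the range of $\eta$ is $\R$ and the range of $\xi$ is $(-a(t),b(t))$. Here $a$ and $b$ may equal $+\infty$ at some or all times.
\item \emph{Wedge type:} the range of $\xi$ is $(-a(t),\infty)$ and the range of $\eta$ is $(-\infty,b(t))$, with $a$ and $b$ finite.
\end{itemize}
This covers all ancient self-similar solutions. By Lemma \ref{mono}, it also covers every convex ancient solution, possibly after decreasing $T$. Through $u=d\xi/d\eta$, the solutions of strip type, taken modulo translation in $\xi$, are exactly the positive ancient solutions of $u_t=(\log u)_{\eta\eta}$ on $\R$.

We call $a:(-\infty,T)\to(-\infty,\infty]$ \emph{admissible} if it is nonincreasing, right-continuous, and
\begin{equation}\label{osgood}
\int_{t_0-1}^{t_0}\frac{dt}{a(t)-a(t_0)}=\infty\qquad\text{whenever }a(t_0)<\infty .
\end{equation}
Admissible functions are continuous, and every nonincreasing locally Lipschitz function is admissible. We call $a$ \emph{rapid} if it is positive near $-\infty$ and $\int_{-\infty}dt/a(t)<\infty$. Put
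\[
c(a)=\inf\Big\{c>0:\ \int_{-\infty}\exp\Big(-\frac{c\,a(t)^2}{4|t|}\Big)\frac{dt}{|t|}<\infty\Big\}\in[0,\infty].
\]
For instance, $c(a)=\gamma$ if $a^2=4\gamma^{-1}|t|\log\log|t|$, and $c(a)=0$ if $a$ is rapid. Finally, a solution has \emph{blow-down slope} $\sigma\in[0,\infty]$ if $|t|^{-1/2}\Gamma_t$ converges to the line $\eta=\sigma\xi$ as $t\to-\infty$. For $\sigma=\infty$ this means the line $\xi=0$.

\begin{thm}\label{main}
For an ancient solution of strip or wedge type, $a$ and $b$ are admissible. Conversely, for admissible $a$ and $b$, the following list contains all the ancient solutions.

\smallskip\noindent
{\bf Strips} $(a+b>0)$. Up to translation in $\eta$, there is exactly one solution for each real number $\sigma\ge\max(c(a),c(b))$, and $\sigma$ is its blow-down slope. The value $\sigma=0$ is omitted if one of $a,b$ takes the value $\infty$ and the other is rapid.

\smallskip\noindent
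{\bf Wedges} $(a,b<\infty)$. All solutions are convex, and if there are any, there is a lowest one. Fix a time, and let $\mathcal U$ be the open region above the lowest solution at that time.
\begin{itemize}
\item[(i)] If $c(a)<1/c(b)$, solutions exist. Each one other than the lowest has a blow-down slope
\[
c(a)\le\sigma\le 1/c(b),
\]
where $\sigma=0$ is omitted if $a$ is rapid and $\sigma=\infty$ is omitted if $b$ is rapid. For each such $\sigma$, exactly one solution passes through each point of $\mathcal U$.
\item[(ii)] If $c(a)\ge1/c(b)$ and $a$ or $b$ is rapid, there is exactly one solution.
\item[(iii)] If $c(a)\ge1/c(b)$ and neither is rapid, then either there is no solution, or exactly one solution passes through each point of $\mathcal U$. The latter happens if and only if the flows with these asymptotes that start from the boundary of the wedge at time $r$ remain locally bounded as $r\to-\infty$.
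\end{itemize}
\end{thm}

The existence criterion in (iii) is the only part of the list that is not explicit; both outcomes occur (Section \ref{examples}). We do not treat solutions whose ends change type at arbitrarily negative times.

In the Euclidean plane, the convex ancient solutions were classified in \cite{DHS,BLT}, and the embedded ones of finite entropy in \cite{CSSZ}. They form finite-dimensional families. In the Minkowski plane the asymptotes can be moved almost freely, so the list depends on two monotone functions.

On the Minkowski side, Vogiatzi and Zhou \cite{VZ} recently proved, also in higher codimension, that ancient entire graphs which have bounded slopes and are uniformly space-like are lines. In $\R^{1,1}$ this is contained in the strip case $a=b=\infty$. The freedom at the ends was found by Rodr\'\i guez and V\'azquez \cite{RV1,RV2}, who solved the initial value problem for $u_t=(\log u)_{xx}$ with a prescribed flux at infinity. Complete eternal solutions of the two-dimensional equation were classified in \cite{DS} under bounds on curvature and width.

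We adapt several known ideas. The number $c(a)$ is a convergence exponent for Petrovskii's test \cite{P}. Comparison with a rescaled solution that blows up on the boundary is familiar from the Ricci flow on surfaces; see \cite{GT}. Our main tool for wedges, Lemma \ref{twopoint}, is a pointwise analogue of the Alt--Caffarelli--Friedman formula \cite{ACF}, proved by a two-point maximum principle in the manner of \cite{AC}. Standard parabolic theory \cite{LSU} and martingale theory \cite{RY} are used freely.

Section \ref{curves} contains a curvature estimate and the proof that $a$ and $b$ are admissible. Strips are treated in Section \ref{strips}, and wedges in Sections \ref{wedges} to \ref{classification}. In Section \ref{examples} we locate the solutions of \cite{H} in our list.

\section{Curves and their asymptotes}\label{curves}

Let $s$ be arc-length, $\theta=\operatorname{artanh}y_x$ the tangent angle and $k=\theta_s$ the curvature. Then $\xi_s=e^\theta$ and $\eta_s=e^{-\theta}$. Write $\Box=\partial_t-\partial_s^2$, with $\partial_t$ taken along the normal. Along the flow,
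\[
\Box\xi=\Box\eta=\Box\theta=0,\qquad \Box k=-k^3 .
\]
We call $w=d\eta/d\xi=e^{-2\theta}$ the \emph{slope}. As functions of $(\xi,t)$,
\begin{equation}\label{log}
\eta_t=(\log w)_\xi=-2ke^{-\theta},\qquad w_t=(\log w)_{\xi\xi}.
\end{equation}
The words ``above'' and ``left'' refer to $y$ and $x$. Every statement has mirror images under reflections in the $x$- and $y$-axes, which we use without further proof.

We need the maximum principle in the following Sturmian form. Let $g$ solve a linear parabolic equation whose zeroth-order coefficient is nonpositive. For alternating signs $(\epsilon_1,\dots,\epsilon_m)$, the \emph{amplitude} of this pattern is
\[
\sup_{x_1<\dots<x_m}\ \min_i\,(\epsilon_ig(x_i,t))_+ .
\]
The amplitude is nonincreasing in $t$, provided that $\limsup\epsilon_1g\le0$ at the left boundary and $\limsup\epsilon_mg\le0$ at the right boundary, locally uniformly in $t$. Indeed, a positive supremum is then attained with each $x_i$ at a local maximum of $\epsilon_ig$.

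\begin{lem}\label{mono}
If $\inf_{\Gamma_t}\eta=-\infty$ for all $t$, then $a(t)=-\inf_{\Gamma_t}\xi$ is nonincreasing and right-continuous.
\end{lem}

\begin{proof}
Let $\xi_0<-a(t_1)$, and suppose that $\xi\ge\xi_0$ at $x=0$ during $[t_1,t_2]$. The set $\{x\le0,\ \xi\le\xi_0,\ \eta\ge\eta_0\}$ is compact in $\R\times[t_1,t_2]$ and misses $t=t_1$. The function $f=(\xi-\xi_0)(\eta-\eta_0)+2(t-t_1)$ satisfies $\Box f=0$. It is nonnegative on the parabolic boundary of this set, hence on the whole set. Letting $\eta_0\to-\infty$ gives $\xi\ge\xi_0$ everywhere. In particular $\xi>\xi_0$ at $x=0$, so our assumption persists for all $t_2$. Thus $a$ is nonincreasing. It is also lower semicontinuous, hence right-continuous.
\end{proof}

The lemma applies to both ends of a solution that is of strip type, of wedge type, or convex. From now on $X=\xi+a(t)$. We put $Y=b(t)-\eta$ for wedges and $Y=\infty$ for strips.

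\begin{lem}\label{curv}
Ancient solutions of strip and wedge type satisfy, respectively,
\begin{align}
-\frac{e^\theta}{b-\xi}\le k&\le\frac{e^\theta}{X},\label{kstrip}\\
0\le k&\le\frac{e^\theta}{X}+\frac{e^{-\theta}}{Y}.\label{kwedge}
\end{align}
In both cases $a$ and $b$ are admissible.
\end{lem}

\begin{proof}
Take $\xi_0$ and $\eta_0$ in the ranges of $\xi$ and $\eta$ at time $t_0$. By Lemma \ref{mono}, the part of the solution with $\xi\ge\xi_0$, $\eta\le\eta_0$ and $t_1\le t\le t_0$ is compact. In its interior, $z_1=e^\theta/(\xi-\xi_0)$ and $z_2=e^{-\theta}/(\eta_0-\eta)$ satisfy $\Box z_i=-z_i^3-z_i(k-z_i)^2$. Where $g=k-z_1-z_2$ is positive, we get
\[
\Box g=-k^2g-2\sum_i z_i^2(k-z_i)\le-g^3 .
\]
Since $g\to-\infty$ at the lateral boundary, $g\le(2(t-t_1))^{-1/2}$. Let $t_1\to-\infty$, $\xi_0\to\inf\xi$ and $\eta_0\to\sup\eta$. This gives the upper bounds. The same argument for the solution reflected in the origin gives the lower bounds.

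Suppose that \eqref{osgood} fails at $t_0$, and put $\omega(t)=a(t)-a(t_0)$. By monotonicity, $(t_0-t)/\omega\to0$ as $t\uparrow t_0$. So for $t$ just below $t_0$, the curve has a point with $\xi=-a(t_0)-(t_0-t)$, and $X\ge\omega/2$ there. As $\Gamma_{t_0}$ lies in $\{\xi>-a(t_0)\}$, this point has $\eta\to-\infty$ and $Y\to\infty$. On the other hand,
\[
\frac{d\eta}{dt}=w+\eta_t\ge w\Big(1-\frac2Y\Big)-\frac2X\ge-\frac4\omega ,
\]
which is integrable. This is a contradiction.
\end{proof}

We record some elementary facts about $c(a)$. It does not change when we shift time or add a constant to $a$. If $c(a)<\infty$, then $a(t)/\sqrt{|t|}\to\infty$. For $q>1$, comparison with the integral shows that
\begin{equation}\label{series}
\sum_j\exp\Big(-\frac{c\,a(-q^j)^2}{4q^j}\Big)\quad
\begin{cases}\text{converges if }c>q\,c(a),\\ \text{diverges if }c<c(a)/q.\end{cases}
\end{equation}

\begin{lem}\label{martingale}
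Let $m_\tau$ be a continuous local martingale with $m_0$ constant. Almost surely, if $m_\tau>-a(t_0-\tau)$ for all $\tau\geq0$ and $\langle m\rangle_\tau/2\tau\to1/\sigma\in(0,\infty)$, then $\sigma\ge c(a)$.
\end{lem}

\begin{proof}
We may assume $t_0=0$, $m_0=0$ and $a\ge0$. Write $m_\tau=\mathsf B(\langle m\rangle_\tau)$ with $\mathsf B$ a Brownian motion. Fix $0<c<c(a)$ and put $\mathsf B_j=\mathsf B(2q^j/c)$. It suffices to show that almost surely $\mathsf B_j\le-a(-q^j)$ infinitely often, because this excludes $\sigma<c$.

Choose $c'$, $q$ and $N$ with $c/(1-q^{-N})<c'<c(a)/q$. The probability $p_j$ that $\mathsf B_j-\mathsf B_{j-N}\le-a(-q^j)$ is at least a constant times $\exp(-c'a(-q^j)^2/4q^j)$. By \eqref{series}, $\sum p_j=\infty$ along some residue class modulo $N$. By symmetry, $\sum p_j1_{\{\mathsf B_{j-N}\le0\}}$ diverges along this class with probability at least $1/2$. L\'evy's conditional Borel--Cantelli lemma and the zero-one law finish the proof.
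\end{proof}

\section{Strips}\label{strips}

Put $\Omega=\{(\xi,t):-a(t)<\xi<b(t)\}$ and $\rho=\min(a,b)$. By \eqref{log}, the slope $w$ determines $\eta$ up to a constant. So we must find the positive solutions of $w_t=(\log w)_{\xi\xi}$ on $\Omega$ for which $\int w\,d\xi$ diverges at both ends at each time.

For $-\infty\le r<t$, define
\[
w_r(\xi,t)=\sup_{r<t'<t}\frac{2(t-t')}{(\xi+a(t'))^2}.
\]
If $\mu(X)$ is the measure of $\{t'\in(r,t):a(t')-a(t)\le X\}$, then $w_r\ge\mu(X)/2X^2$. By Fubini's theorem,
\begin{equation}\label{fubini}
\int_\xi^\infty w_r(\xi',t)\,d\xi'\ge\frac12\int_r^t\frac{dt'}{\xi+a(t')}.
\end{equation}
For finite $r$, the function $w_r$ is integrable at $\xi=\infty$. So \eqref{osgood} shows that it is not integrable at a finite endpoint $\xi=-a(t)$. Being a supremum of continuous functions that decrease in $\xi$, it tends to $\infty$ at each such boundary point of $\Omega$.

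\begin{lem}\label{lower}
An ancient solution of strip type satisfies $w\ge w_{-\infty}$. In particular, $w\to\infty$ at every finite lateral boundary point of $\Omega$.
\end{lem}

\begin{proof}
Let $\xi_0<-a(t')$ and $f=(\xi-\xi_0)(\eta_0-\eta)-2(t-t')$. Then $\Box f=0$, and $f$ is positive near the left end and negative near the right end. The pattern $(-,+)$ is absent at time $t'$, hence at later times. So $f_s\le0$ at every zero of $f$. Choosing $\eta_0$ so that a given point is a zero, we get $w\ge2(t-t')/(\xi-\xi_0)^2$.
\end{proof}

The function $v=e^\theta=w^{-1/2}$ satisfies $v_\xi=k$ and
\begin{equation}\label{veq}
v_t=v^2v_{\xi\xi}-vv_\xi^2 .
\end{equation}
By \eqref{kstrip}, if $a(t),b(t)>0$, then
\begin{equation}\label{harnack}
1-\frac{\xi}{b}\le\frac{v(\xi,t)}{v(0,t)}\le1+\frac\xi a\qquad(0\le\xi<b),
\end{equation}
and symmetrically for $\xi<0$.

We use the following comparison principle on compact time intervals. Let $w_1$ be a subsolution and $w_2$ a supersolution, with $w_1\le w_2$ initially and near the finite lateral boundary, and with $\log(w_1/w_2)\le C\log(2+|\xi|)$. Then $w_1\le w_2$. To see this, test Kato's inequality $\partial_t(w_1-w_2)_+\le\partial_\xi^2(\log(w_1/w_2))_+$ with a cutoff at scale $R$. The error is $O(R^{-1}\log R)$. In our applications the growth condition follows from \eqref{harnack}.

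\begin{lem}\label{concave}
For an ancient solution of strip type, $v$ is concave in $\xi$. Consequently $w_t\ge0$, and $(\sqrt w+\delta)^2$ is a supersolution for every $\delta>0$.
\end{lem}

\begin{proof}
Suppose that $v(\cdot,t_0)$ is not concave. After a reflection, $g=v-l$ has the pattern $(+,-,+)$ at time $t_0$ for some
\[
l=\lambda(t)(\xi-\xi_0),\qquad\lambda=(2(t-t_1))^{-1/2},\qquad t_1<t_0 .
\]
We may perturb $\xi_0$ so that $\xi_0\ne-a(t_1)$. Since $l$ solves \eqref{veq},
\[
g_t=v^2g_{\xi\xi}-v(v_\xi+\lambda)g_\xi-\lambda^2g .
\]
Put $d(t)=-a(t)-\xi_0$. If $d(t_0)\le0$, then $v/(\xi-\xi_0)$ is nonincreasing for $\xi>\xi_0$ by \eqref{kstrip}, which excludes the pattern. So $d>0$ on a maximal interval $(t_2,t_0]$ with $t_2\ge t_1$.

On this interval $\limsup g\le0$ at finite boundary points, by Lemma \ref{lower}. Also $g\to-\infty$ as $\xi\to\infty$, locally uniformly in $t$. To check this, take $t'<t_1$. If $b(t')<\infty$, there is nothing to prove. If $a(t')<\infty$, then
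\begin{equation}\label{vgrowth}
v\le(\xi+a(t'))/\sqrt{2(t-t')}.
\end{equation}
Otherwise $\Gamma_{t'}$ is a line by \eqref{kstrip}, and $v$ is bounded by comparison. Hence the pattern has amplitude greater than some $\delta>0$ throughout $(t_2,t_0]$.

At the last point of the pattern, $v>l>\lambda X$. As $v/X$ is nonincreasing, $v>\lambda X=l-\lambda d$ at the middle point too. Thus $\lambda d>\delta$. If $t_2>t_1$, this fails as $t\downarrow t_2$, because $d\to0$. If $t_2=t_1$, then $d(t_1)>0$, and \eqref{vgrowth} holds for some $t'<t_1$. Then $v<l$ everywhere for $t$ near $t_1$, again a contradiction.

So $v_{\xi\xi}\le0$, and $v_t\le0$ by \eqref{veq}. The function $G(v)=v/(1+\delta v)$ satisfies $G\le v$ and $-vG'\le G^2G''-GG'^2$. Hence $G(v)$ is a subsolution of \eqref{veq}, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for strips]
{\bf The blow-down slope.} Lemma \ref{lower} implies that $a,b\to\infty$ as $t\to-\infty$. By Lemma \ref{concave} and \eqref{harnack}, $w$ decreases to a constant $\sigma\ge0$ as $t\to-\infty$.

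Suppose that $\sigma<c<c(a)$. Choose $\delta>0$ and a point $(\xi_0,t_0)$ at which $f=\log(\sqrt w+\delta)^2$ is less than $\log c$. Since $f_t\ge0$ and $e^ff_t\ge f_{\xi\xi}$, we have $cf_t\ge f_{\xi\xi}$ wherever $f\le\log c$. Consider $f(\xi_0+\mathsf B(2\tau/c),t_0-\tau)$, stopped on reaching $\log c$. It is a bounded supermartingale, and by Lemmas \ref{martingale} and \ref{lower} it is stopped almost surely. This gives $f(\xi_0,t_0)\ge\log c$, a contradiction. Hence $\sigma\ge\max(c(a),c(b))$.

In particular $\rho/\sqrt{|t|}\to\infty$. Since $|\eta_t(0,t)|\le2/\rho$, it follows from \eqref{harnack} that $\sigma$ is the blow-down slope.

If $b(t)=\infty$, then $-2/X\le\eta_t\le0$ up to time $t$. Integrating $w_t=(\eta_t)_\xi$ gives
\begin{equation}\label{tail}
\int_\xi^\infty(w-\sigma)\,d\xi'\le2\int_{-\infty}^t\frac{dt'}{\xi+a(t')}.
\end{equation}
This excludes $\sigma=0$ when $a$ is rapid.

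{\bf Uniqueness.} Let $w$ and $\hat w$ have the same $a$, $b$ and $\sigma$. We work up to a fixed time, and translate so that $a,b>0$. For $\lambda>1$, the function $w^\lambda=\lambda^2\hat w(\lambda\xi,t)$ is a solution on $-a/\lambda<\xi<b/\lambda$ and blows up on the lateral boundary. On this set $w\le C_\lambda w(0,t)$, by \eqref{harnack}.

If $\sigma=0$, then Lemma \ref{concave} and comparison give
\[
\sqrt w\le\sqrt{w^\lambda}+\sqrt{C_\lambda w(0,r)}\qquad(t\ge r).
\]
If $\sigma>0$, take $r$ so negative that $w(0,r)\le\lambda\sigma$, and put
\[
\psi=C'_\lambda\,\frac{\xi^2+2(t-r)/\sigma}{\rho(r)^2}.
\]
Since $w^\lambda\ge\lambda^2\sigma$, \eqref{harnack} gives $w\le w^\lambda e^\psi$ at time $r$, for some $C'_\lambda$ independent of $r$. Moreover $w^\lambda e^\psi$ is a supersolution, because $w^\lambda_t\ge0$ and $\sigma\psi_t=\psi_{\xi\xi}\ge0$. So $w\le w^\lambda e^\psi$ for $t\ge r$.

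In both cases, let $r\to-\infty$ and then $\lambda\to1$. We get $w\le\hat w$, and equality follows by symmetry.

{\bf Existence.} Put $c_*=\max(c(a),c(b))$, and first let $\sigma>c_*$. Choose $q>1$ with $q^2c_*<\sigma$. For large $i$, let $\rho_i=\min(\rho(-q^i),q^i)$ and $\mu_i=\sigma\rho_i/2q^{i+1}$, and define
\[
H=\sum_i2\cosh(\mu_i\xi)\exp\big(-\mu_i\rho_i+\mu_i^2(t+q^{i+1})/\sigma\big),\qquad t<0 .
\]
The $i$-th term is at most $2\exp(\sigma\xi^2/4|t|-\sigma\rho_i^2/4q^{i+1})$. By \eqref{series}, the sum converges, and $H\to0$ locally uniformly in $\xi$ as $t\to-\infty$. The $i$-th term exceeds $1$ when $|\xi|\ge\rho_i$ and $t\ge-q^{i+1}$, so $\{H\le1\}\subset\Omega$ at all sufficiently negative times. We have $\sigma H_t=H_{\xi\xi}$, and $HH_{\xi\xi}\ge H_\xi^2$ by the Cauchy--Schwarz inequality. Therefore $\sigma/(1-H)$ is a supersolution on $\{H<1\}$.

On $[-j,j]\times[-j,T)$, solve
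\[
\partial_tw^j=(\log w^j)_{\xi\xi}+j\operatorname{dist}(\cdot,\Omega),
\]
with $w^j=\sigma$ on the parabolic boundary. The $w^j$ are at least $\sigma$ and increase with $j$. At sufficiently negative times, $w^j\le\sigma/(1-H)$ on $\{H<1\}$. The supersolutions $C(t-t_1+1)/\cos^2(\kappa(\xi-\xi_1))$, with $C\ge2\kappa^2$, then bound the $w^j$ locally in all of $\Omega$. So they converge in $\Omega$ to a solution $w\ge\sigma$, which tends to $\sigma$ as $t\to-\infty$.

Outside $\overline\Omega$, we have $w^j\to\infty$ locally uniformly. Indeed, on a small disc there, any fixed concave paraboloid that equals $\sigma$ on the boundary is a subsolution for large $j$. Comparing $w^j$ with $2(t-t')/(\xi-\xi_0)^2$ on $\xi\ge\xi_0+\eps$, where $\xi_0+\eps<-a(t')$, gives $w\ge w_{-\infty}$. The mirror bound holds as well. Hence $\int w\,d\xi$ diverges at both ends.

These solutions increase with $\sigma$. For $\sigma=c_*$, take their decreasing limit. It still obeys $w\ge\max(c_*,w_{-\infty})$ and the mirror bound. Outside the omitted case, these bounds and \eqref{fubini} show that $w$ is positive and that $\int w\,d\xi$ diverges at both ends. Its blow-down slope is at most $c_*$, hence equal to $c_*$.
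\end{proof}

\section{Flows in a wedge}\label{wedges}

Until Section \ref{examples}, $a$ and $b$ are finite and admissible. We shift time so that $T>0$. The open wedge $D_t=\{\xi>-a(t),\ \eta<b(t)\}$ is the region above the graph of
\[
V(x,t)=\max(-x-a(t),\,x-b(t)).
\]
An \emph{$(a,b)$-flow} is a convex solution with $y-V\to0$ as $|x|\to\infty$. By Dini's theorem, this convergence is locally uniform in $t$. So the comparison principle holds between such flows, and also when the upper one has higher asymptotes. By the strong maximum principle $k>0$, and $\theta$ takes all real values. By \eqref{kwedge}, the ancient $(a,b)$-flows are exactly the solutions of wedge type.

\begin{lem}\label{exist}
{\rm(a)} Let $y_0$ be convex, with $y_0-V(\cdot,r)\to0$ as $|x|\to\infty$. There is a unique $(a,b)$-flow on $(r,T)$ with initial value $y_0$. It satisfies
\begin{equation}\label{barrier}
\eta(\xi,t)\le b(r)-\frac12\int_r^t\frac{dt'}{\xi+a(t')}.
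\end{equation}

{\rm(b)} Let $y_j$ be $(a,b)$-flows on $(r_j,T)$, where $r_j\to r_\infty\in[-\infty,0)$ and $y_j(0,0)$ is bounded. A subsequence converges locally smoothly to an $(a',b')$-flow, where $a'=\min(a,a_\infty)$ and $b'=\min(b,b_\infty)$ for some constants $a_\infty,b_\infty\le\infty$. If $r_\infty=-\infty$ and $a$ is not rapid, then $b'=b$.
\end{lem}

\begin{proof}
The expanding hyperbola is an upper barrier in the following sense.
\begin{itemize}
\item[$(*)$] If $(\xi_0,\eta_0)\in D_t$ lies above the curve at time $t'<t$, then at time $t$ the curve lies below the upper branch of $(\xi-\xi_0)(\eta_0-\eta)=2(t-t')$.
\end{itemize}

(a) Uniqueness follows by comparison. For $N\ge1$, replace $a$ for $t\le r$ by $a(r)+N^2(r-t)$. Take the strip solution with this function, with $b=\infty$ and with $\sigma=1/N$. It is convex by \eqref{kstrip}. By uniqueness, its slope is $N^{-1}/(1-e^{-NX})$ for $t\le r$. Normalize it by $\eta_N(\xi,r)=b(r)+N^{-2}\log(e^{NX}-1)$. Since $\eta_N$ decreases in $t$, Lemma \ref{lower} gives
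\begin{equation}\label{etaN}
\eta_N(\xi,t)\le b(r)+\frac{\xi_1+a(r)}N-\int_\xi^{\xi_1}w_r\,d\xi'\qquad(t>r,\ \xi<\xi_1).
\end{equation}
Let $y_N^-$ be its translate by $-1/N$ in $\xi$. Then $y_N^-\le V$ at time $r$. Let $y_N^+$ be the mirror construction at the right end. Let $\underline y_N$ be the supremum of $y_N^\pm$ and of the affine minorants of $y_0$ with gradient at most $1-1/N$ in absolute value. It is a subsolution, nondecreasing in $t$.

Solve \eqref{mcf} on $[-N,N]$ with the values $\underline y_N$ on the parabolic boundary. To do so on a compact time interval, first alter the equation for gradients beyond those of $\underline y_N$, so that it is uniformly parabolic. By comparison, the solution $y_N$ is at least $\underline y_N$ and is nondecreasing in $t$. So it is convex, and its gradient is bounded by that of $\underline y_N$ at $x=\pm N$. Hence it solves \eqref{mcf}.

Property $(*)$ holds for each function in the definition of $\underline y_N$, and therefore for $y_N$. It gives local bounds and equicontinuity in $t$. A subsequential limit $y$ is convex and at least $V$. By $(*)$ it has the required initial value and asymptotes. From \eqref{etaN} and \eqref{fubini} we get \eqref{barrier} and its mirror image. With \eqref{osgood}, they show that $y>V$ for $t>r$. A convex function strictly above its two light-like asymptotes has $|y_x|<1$. So the $y_N$ are locally uniformly space-like, and the convergence is smooth.

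(b) By $(*)$, a subsequence converges locally uniformly to a convex $y\ge V$ that is nondecreasing in $t$. Let $a',b'$ describe its asymptotes. For $t'<t$ we have $a'(t)\le\min(a'(t'),a(t))$. Property $(*)$, with $\eta_0$ very negative, gives equality. So $a'$ and $b'$ have the stated form and are admissible.

Build $y_N^\pm$ for $(a',b')$ and any $r>r_\infty$. They lie below $y$ on the parabolic boundary of every sufficiently wide rectangle with base at time $r$. Comparison with $y_j+o(1)$ shows that they lie below $y$ throughout. So $y$ satisfies \eqref{barrier} for $(a',b')$, and smooth convergence follows as in (a). If $b'\ne b$, then $b'$ is bounded above, and letting $r\to-\infty$ in \eqref{barrier} shows that $a$ is rapid.
\end{proof}

Let $y^r$ be the $(a,b)$-flow starting from $V(\cdot,r)$. It increases as $r$ decreases, and it lies below every ancient $(a,b)$-flow. If such a flow exists, then
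\[
y^*=\lim_{r\to-\infty}y^r
\]
is therefore an ancient $(a,b)$-flow. It is the \emph{lowest} one, and every other one lies strictly above it.

\begin{lem}\label{slopes}
Let $y$ be an $(a,b)$-flow starting at time $r$. Let $\hat y$ be an ancient $(a,b)$-flow, or a strip solution with data $(a,\infty)$. If $w\le\hat w$ as functions of $\xi>-a(r)$ at time $r$, then $w\le\hat w$ at all later times.
\end{lem}

\begin{proof}
The inequality says that the pattern $(+,-)$ is absent from $y-\tilde y$ for every translate $\tilde y$ of $\hat y$ in $\eta$. If $\tilde y$ has a higher right asymptote than $y$, it lies above $y$ at time $r$ and stays there. Otherwise the Sturmian maximum principle applies.
\end{proof}

For real $\sigma>0$ with $\sigma\ge c(a)$, let $W_\sigma(\xi,t)$ be the slope of the strip solution with data $(a,\infty)$ and blow-down slope $\sigma$. It is nonincreasing in $\xi$, and tends to $\sigma$ on $|\xi|\le M\sqrt{|t|}$ as $t\to-\infty$, for every $M$. For real $0<\sigma\le1/c(b)$, let $U_\sigma(\eta,t)$ be the mirror function for the right end, which tends to $1/\sigma$. Lemma \ref{slopes} shows that each $y^r$, and hence $y^*$, satisfies
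\begin{equation}\label{S}
w\le W_\sigma(\xi,t),\qquad 1/w\le U_\sigma(\eta,t),
\end{equation}
whenever the right sides are defined. It also shows that $w^*(\xi,t)\le w(\xi,t)$ for every ancient $(a,b)$-flow, where $w^*$ is the slope of $y^*$. Note that the first bound in \eqref{S} forces $a'=a$ in Lemma \ref{exist}(b), and the second forces $b'=b$.

The \emph{support function} of a convex curve is $h(\theta)=\frac12\min(\xi e^{-\theta}-\eta e^\theta)$. Higher curves have larger support functions. We have $h-h_{\theta\theta}=1/k$, and the flow is $h_t=k$.

\begin{lem}\label{minkowski}
Let $y$ be an ancient $(a,b)$-flow. Suppose that near $t=-\infty$ there is an ancient $(a_1,b_1)$-flow with $a_1\le a$ and $b_1\le b$. Put $(a_\mu,b_\mu)=(1-\mu)(a,b)+\mu(a_1,b_1)$. Suppose that for every $\mu\in(0,1)$, the curve $y$ passes below the point $(\xi,\eta)=(-a_\mu,b_\mu)$ at arbitrarily negative times. Then $y=y^*$.
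\end{lem}

\begin{proof}
Let $h^*$ and $h_1$ be the support functions of $y^*$ and of the $(a_1,b_1)$-flow. Then $(1-\mu)h^*+\mu h_1$ defines a supersolution, because an arithmetic mean of curvatures is at least their harmonic mean. Its asymptotes are given by $(a_\mu,b_\mu)$. It lies above $y$ at the given times, hence at all later times. Let $\mu\to0$.
\end{proof}

\section{Crossings in a wedge}\label{crossings}

In this section we show that two ancient $(a,b)$-flows can meet only if $c(a)<1/c(b)$. The following computation is used twice.

Let the points $L$ and $R$ range over two solutions, possibly the same one, with
\[
A=\xi(R)-\xi(L)>0,\qquad B=\eta(R)-\eta(L)>0 .
\]
The indices $1$ and $2$ refer to $L$ and $R$. Let $\partial_1,\partial_2$ be the arc-length derivatives, and put $\mathcal P=\partial_t-(\partial_2-\partial_1)^2$ and $c_i=e^{\theta_i}/A+e^{-\theta_i}/B$.

\begin{lem}\label{twopoint}
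Let $f_1(L)$ and $f_2(R)$ be positive. Suppose that $\Box f_1\le0$ wherever $\partial_1f_1\le0$, and $\Box f_2\le0$ wherever $\partial_2f_2\ge0$. Let $\psi(L,R)$ have derivatives $\psi_i=\partial_i\psi$ with $\psi_1\le c_1$ and $\psi_2\ge-c_2$. Put
\[
F=\frac{f_1f_2}{AB}.
\]
Then at a spatial local maximum of $\log F-\psi$,
\[
\partial_t(\log F-\psi)\le2(c_2\psi_2-c_1\psi_1)+\psi_1^2+\psi_2^2-\mathcal P\psi .
\]
\end{lem}

\begin{proof}
At the maximum, $\partial_1\log f_1=\psi_1-c_1\le0$ and $\partial_2\log f_2=\psi_2+c_2\ge0$. Hence
\[
\mathcal P\log(f_1f_2)\le(c_1-\psi_1)^2+(c_2+\psi_2)^2 .
\]
With $\lambda_i=e^{\theta_i}/A$ and $\mu_i=e^{-\theta_i}/B$, we have
\[
\mathcal P\log(AB)=(\lambda_1+\lambda_2)^2+(\mu_1+\mu_2)^2\ge c_1^2+c_2^2,
\]
because $\lambda_1\lambda_2+\mu_1\mu_2\ge2/(AB)=\lambda_1\mu_1+\lambda_2\mu_2$. Finally, at a maximum the time derivative is at most $\mathcal P(\log F-\psi)$.
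\end{proof}

By a \emph{box} we mean a set $\{|\xi|,|\eta|\le M\sqrt{|t|}\}$ with $M$ fixed. By \eqref{kwedge}, $0\le d\theta\le d\xi/X+d\eta/Y$ along an ancient $(a,b)$-flow. So if $c(a),c(b)<\infty$, then
\begin{equation}\label{flat}
\text{the oscillation of $\theta$ in any box tends to $0$ as $t\to-\infty$.}
\end{equation}
In that case, if $y$ meets some box at all sufficiently negative times, we write $\underline\sigma(y)$ and $\overline\sigma(y)$ for the lower and upper limits of its slope there.

\begin{lem}\label{order}
Let $c(a),c(b)<\infty$. Let $y$ and $z$ be ancient $(a,b)$-flows, where $z$ has blow-down slope $\sigma\in(0,\infty)$. If they cross at a point where $y$ has the larger slope $w$, then $\underline\sigma(y)$ is defined and $\underline\sigma(y)>\sigma$. If $y$ has the smaller slope there, then $\overline\sigma(y)<\sigma$.
\end{lem}

\begin{proof}
We prove the first statement. After an isometry and a time shift, $\sigma=1$ and the crossing is at the origin at time $0$. Let $L$ lie on $y$, in the set $\{y>z+\eps\}$. Let $R$ lie on $z$ to the right of $L$, in the set $\{z>y+\eps\}$. Fix $\eps>0$ so small that such a pair exists at time $0$. Both sets are bounded on compact time intervals.

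Let $\hat\eta(\xi,t)$ describe the graph of $z+\eps$, and let $\hat\xi(\eta,t)$ describe the graph of $y+\eps$. Put $f_1=\hat\eta-\eta$ at $L$ and $f_2=\xi-\hat\xi$ at $R$. With $\hat w=\hat\eta_\xi$,
\[
\partial_1f_1=e^\theta(\hat w-w),\qquad\Box f_1=\hat\eta_t\,(1-\hat w/w).
\]
Since $\hat\eta_t\le0$, the function $f_1$ satisfies the hypothesis of Lemma \ref{twopoint}. By symmetry so does $f_2$. The curves have a common point $Z$ between $L$ and $R$. Hence $f_1\le\eta(Z)-\eta(L)\le B$ and $f_2\le A$, so $F\le1$.

Take $r$ very negative, and rescale $[r,0]$ parabolically to $[-1,0]$. This does not change $F$. Both $L$ and $R$ lie on the convex curve $\max(y,z)$. This curve passes on or below the origin and lies above $z(\cdot,-1)$, which is close to the $x$-axis. By convexity it has
\begin{equation}\label{outer}
w\ge\tfrac12\ \text{ where }\xi\le-1,\qquad w\le2\ \text{ where }\eta\ge1 .
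\end{equation}
Put $p=(-\xi-1)_+$ and $q=(\eta-1)_+$, and let
\[
Q=1+p_1^2+q_1^2+p_2^2+q_2^2,\qquad\psi=\tfrac12\log Q .
\]
This function is $C^1$ with one-sided second derivatives, which suffices for Lemma \ref{twopoint}. We have $\psi_i=(q_ie^{-\theta_i}-p_ie^{\theta_i})/Q$. If $q_1>0$, then $q_1B\le q_1q_2\le Q$. So $\psi_1\le c_1$, and likewise $\psi_2\ge-c_2$.

By \eqref{outer}, the terms $\psi_i$ and $\mathcal P\psi$ are bounded by absolute constants. Since $w_1\ge w_2$,
\[
Q(c_2\psi_2-c_1\psi_1)\le(p_1-p_2)\Big(\frac1{w_1A}+\frac1B\Big)+(q_2-q_1)\Big(\frac1A+\frac{w_2}B\Big)\le8 .
\]
Here we used \eqref{outer} and its consequences $p_1-p_2\le\min(A,2B)$ and $q_2-q_1\le\min(2A,B)$. Therefore $\max(\log F-\psi)$ increases by at most an absolute constant during $[-1,0]$.

It follows that at time $-1$ there is a pair with $F/\sqrt Q\ge\delta$, where $\delta\in(0,1)$ is independent of $r$. As $F\le1$, we get $Q\le\delta^{-2}$. So the points $Z$ and $R$ of $z$ lie in a fixed box, in which $z$ has slope $1+o(1)$. Also $f_2\ge\delta A$. Thus, between $\eta(Z)$ and $\eta(R)$, the increase of $\xi$ along $y$ is at most $1-\delta$ times its increase along $z$. By convexity, $y$ has slope at least $(1-o(1))/(1-\delta)$ at $Z$.
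\end{proof}

Next we produce solutions $z$ to which this lemma applies. Suppose that $y^*$ exists, and fix a point $O$ strictly above it at time $0$. For $r<0$ and $\alpha,\beta>0$, consider the $(a,b)$-flow whose support function at time $r$ is
\begin{equation}\label{family}
h^*(\theta,r)+\tfrac12\min(\alpha e^{-\theta},\beta e^\theta),\qquad\alpha=\ell e^\vartheta,\quad\beta=\ell e^{-\vartheta}.
\end{equation}
Geometrically, we cut $y^*$ at the point with angle $\vartheta$, move the left part by $-\beta$ in $\eta$ and the right part by $\alpha$ in $\xi$, and insert a segment of length $\ell$.

For fixed $\vartheta$, these flows increase strictly and continuously with $\ell$, from $y^*$ to $\infty$. So exactly one of them passes through $O$ at time $0$. Call it $y^{r,\vartheta}$, and let $\Theta_r(\vartheta)$ be its angle at $O$. By Lemma \ref{slopes}, it satisfies each bound in \eqref{S} that is defined for $\sigma=e^{-2\vartheta}$.

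\begin{lem}\label{range}
If an ancient $(a,b)$-flow $y$ passes through $O$ at time $0$ with angle $\theta_0$, then $\inf\Theta_r\le\theta_0\le\sup\Theta_r$ for every $r<0$.
\end{lem}

\begin{proof}
Let $g=y^{r,\vartheta}-y$, and suppose that $g(x_1)>0>g(x_2)$ at time $r$, where $x_1<x_2$. Since $w^*\le w$, the pattern $(+,-)$ is absent on the left part of \eqref{family}. So $g_x<0$ at some point to the left of $x_2$ where $y^{r,\vartheta}$ has angle at least $\vartheta$. Hence $y$ has angle at least $\vartheta$ at $x_2$. Also $-g(x_2)\le(y-V)(x_2,r)$. So the amplitude of $(+,-)$ tends to $0$ as $\vartheta\to\infty$, at time $r$ and therefore at time $0$. A limit given by Lemma \ref{exist}(b) thus has angle at least $\theta_0$ at $O$. The other inequality is symmetric.
\end{proof}

\begin{lem}\label{linear}
The function $\Theta_r$ is locally Lipschitz and nondecreasing. For almost every $\vartheta$, the following holds on $y^{r,\vartheta}$ during $[r,0]$. Let $\Psi_1,\Psi_2$ be continuous and bounded below by a positive multiple of $e^{-|\theta|}$, with $\Psi_i\ge e^{-|\theta-\vartheta|}$ at time $r$. For $t>r$, let $\Psi_i$ be locally a minimum of finitely many smooth functions that satisfy $\Box\Psi\ge-k^2\Psi$ and are nondecreasing $(i=1)$ or nonincreasing $(i=2)$ in $x$. Then
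\[
\Theta_r'(\vartheta)^2\le\Psi_1(O)\Psi_2(O).
\]
\end{lem}

\begin{proof}
Increasing both $\alpha$ and $\beta$ raises the flow strictly. So along the family $y^{r,\vartheta}$, $\alpha$ is nondecreasing in $\vartheta$ and $\beta$ is nonincreasing. As $\alpha/\beta=e^{2\vartheta}$, both are locally Lipschitz. Changing $\vartheta$ by $\delta$ changes \eqref{family} by at most $C|\delta|e^{-|\theta|}$. Hence each of the two flows lies below the translates of the other by $2C|\delta|$ in both upward light-like directions. By interior estimates, $\Theta_r$ is locally Lipschitz.

Suppose that $\alpha$, $\beta$ and $\Theta_r$ are differentiable at $\vartheta$. A subsequential limit of difference quotients gives a normal variation $\phi=\cosh\theta\,\partial_\vartheta y^{r,\vartheta}$, continuous up to time $r$, with
\[
\Box\phi=-k^2\phi,\qquad|\phi|\le Ce^{-|\theta|},\qquad\phi(O)=0,\qquad\phi_s(O)=\Theta_r'(\vartheta).
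\]
At time $r$, we have $\phi=\frac12\beta'e^\theta\le0$ on the left part and $\phi=\frac12\alpha'e^{-\theta}\ge0$ on the right part. On the segment, $\phi$ is affine with $\phi_s=1$. The pattern $(+,-)$ is absent, so $\Theta_r'\ge0$.

Put $f_1=-\phi/\Psi_1-\eps$ and $f_2=\phi/\Psi_2-\eps$. Consider $F$ for pairs with $L$ to the left of $R$ and $f_1(L),f_2(R)>0$. Since $\phi\to0$ at the ends, $L$ stays away from the right end and $R$ from the left end. The two points stay apart, the $f_i$ are bounded, and $AB\to\infty$ if either point escapes. So a positive supremum of $F$ is attained in a compact set.

At a maximum we may replace $\Psi_i$ by an active smooth branch. Then $\Box f_i\le2(\log\Psi_i)_s(f_i)_s$. Lemma \ref{twopoint}, with $\psi=0$, shows that $\max F$ is nonincreasing.

At time $r$, let $\ell'$ be the length of the part of the segment between $L$ and $R$. Then $f_1+f_2\le\ell'$ and $AB\ge\ell'^2$, so $F\le\frac14$. At time $0$, let $\eps\to0$, and then let $L$ and $R$ approach $O$ symmetrically. This gives the result.
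\end{proof}

\begin{lem}\label{between}
Suppose that the range of $\Theta_r$ contains a fixed compact interval $J$ of positive length for a sequence $r\to-\infty$. Then some ancient $(a,b)$-flow $z$ passes through $O$ at time $0$ with angle in $J$ and has blow-down slope in
\[
\Sigma=[c(a),1/c(b)]\cap(0,\infty).
\]
Moreover, $c(a)<1/c(b)$.
\end{lem}

\begin{proof}
Use Lemma \ref{linear} with $(\Psi_1,\Psi_2)=(e^{\theta-\vartheta},1)$ and with $(1,e^{\vartheta-\theta})$. This gives $\Theta_r'(\vartheta)^2\le e^{-|\Theta_r(\vartheta)-\vartheta|}$. The integral of $\Theta_r'$ over $\Theta_r^{-1}(J)$ equals $|J|$. So there are $\delta>0$ and bounded numbers $\vartheta_r$ at which Lemma \ref{linear} applies, with $\Theta_r(\vartheta_r)\in J$ and $\Theta_r'(\vartheta_r)\ge\delta$. Let $z$ be a subsequential limit of $y^{r,\vartheta_r}$. It is an ancient $(a',b')$-flow through $O$ with angle in $J$.

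In the coordinates $(x,t)$, we have $\Box=\partial_t-\cosh^2\theta\,\partial_x^2$. On any solution, consider the diffusion
\[
dx=\sqrt2\cosh\theta\,d\mathsf B_\tau,\qquad dt=-d\tau .
\]
Along it, $\xi$, $\eta$ and $\theta$ are local martingales, with $d\langle\xi\rangle=2w^{-1}d\tau$ and $d\langle\eta\rangle=2w\,d\tau$.

On $y^{r,\vartheta_r}$, stop the diffusion at time $t=r$ or when $\theta$ leaves $(-K^2,K)$. Let $\Pi(x,t)$ be the probability that, starting from $(x,t)$, it is not stopped in $\{\theta\ge K\}$. Then $\Box\Pi=0$ where $-K^2<\theta<K$. Since paths driven by the same Brownian motion do not cross, $\Pi$ is nonincreasing in $x$. Apply Lemma \ref{linear} with
\[
\Psi_1=1,\qquad\Psi_2=\min\big(1,\ e^{\vartheta_r-\theta},\ \Pi+2e^{\vartheta_r-K}\big).
\]
The last branch is active only where $-K^2<\theta\le K-\log2$. We obtain $\Pi(O)\ge\delta^2-2e^{\vartheta_r-K}$. By optional stopping, the probability of being stopped at $\theta=-K^2$ is at most $C/K$.

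Fix $K$ large. Then, with probability at least $\delta^2/2$, the diffusion from $O$ keeps $\theta$ in $[-K^2,K]$ until time $r$. The coefficients converge locally smoothly, so the laws of the stopped diffusions converge on bounded time intervals. Hence on $z$, with probability at least $\delta^2/2$, the diffusion keeps $\theta$ in $[-K^2,K]$ forever.

On this event $\theta$ converges almost surely, so $w$ tends to a random limit in $(0,\infty)$. We have $\xi>-a'$ and $-\eta>-b'$ along the path. By Lemma \ref{martingale}, the limit lies in $[c(a'),1/c(b')]$. Thus $c(a')$ and $c(b')$ are finite. So $a'$ and $b'$ are unbounded, which means $(a',b')=(a,b)$.

Let $\sigma\in\Sigma$ be in the essential range of the limit. Stopped when $\theta$ leaves $(-K^2-1,K+1)$, the martingales $\xi$ and $\eta$ have variance at most $C\tau$. By Chebyshev's inequality, for each $\eps>0$ there is a box that contains a point of $z$ with $|w-\sigma|<\eps$ at every sufficiently negative time. By \eqref{flat}, $w\to\sigma$ in every box. By \eqref{kwedge}, $z_t(0,t)=o(|t|^{-1/2})$. So $z$ has blow-down slope $\sigma$.

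Finally, apply this to two disjoint subintervals of $J$. The two resulting flows have different blow-down slopes by Lemma \ref{order}. Hence $c(a)<1/c(b)$.
\end{proof}

\begin{thm}\label{meet}
If two different ancient $(a,b)$-flows meet, then $c(a)<1/c(b)$. Moreover, they can be labelled $y_1,y_2$ so that
\[
\overline\sigma(y_1)<\sigma<\underline\sigma(y_2)\quad\text{for some }\sigma\in\Sigma .
\]
\end{thm}

\begin{proof}
The flows differ at all sufficiently negative times. By the strong maximum principle, their difference changes sign at those times. We use Angenent's theorem \cite{A}: a solution of a linear parabolic equation with smooth coefficients that does not vanish on the sides of a rectangle has only simple zeros, except at a discrete set of times. So the flows cross transversally at some point $O$ and some time, which we take to be $0$. The point $O$ is strictly above $y^*$.

By Lemma \ref{range}, the range of every $\Theta_r$ contains a compact interval $J$ strictly between the two angles at $O$. Take $z$ from Lemma \ref{between}, and apply Lemma \ref{order} to each of the two flows.
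\end{proof}

\section{Classification in a wedge}\label{classification}

\begin{proof}[Proof of Theorem \ref{main} for wedges]
We take the fixed time to be $0$.

\smallskip
{\bf Case (i).} Choose $\sigma_1<\sigma_2$ in $\Sigma$. For very negative $t$, we have $W_{\sigma_1}(0,t)U_{\sigma_2}(0,t)<1$. By \eqref{S}, the curve $y^r$ then has no point with $\xi\ge0\ge\eta$, so $y^r(0,t)<0$. By Lemma \ref{exist}(b) and \eqref{S}, the limit $y^*$ exists and is an $(a,b)$-flow.

We claim that every ancient $(a,b)$-flow $y\ne y^*$ satisfies
\begin{equation}\label{near}
y(0,t)=o(\sqrt{|t|})\qquad(t\to-\infty).
\end{equation}
Multiplying $(a,b)$ by a constant slightly less than $1$ keeps us in case (i), so Lemma \ref{minkowski} applies. It gives $\lambda<1$ and $t_0<0$ such that $y$ passes on or above $(-\lambda a,\lambda b)$ for $t\le t_0$. We may assume that $(1-\lambda)\min(a,b)\ge10\sqrt{|t|}$ for these $t$.

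Start at a point of $\Gamma_{t_0}$ with $\xi\ge-\lambda a$ and $\eta\le\lambda b$. By \eqref{kwedge}, we can follow the solution backwards along a path with
\[
\frac{d\xi}{dt}=\frac{2\kappa}Y,\qquad\frac{d\eta}{dt}=-\frac{2\kappa}X,\qquad
\kappa=\frac{k}{e^\theta/X+e^{-\theta}/Y}\in[0,1].
\]
As long as both coordinates have moved by at most $\sqrt{|t|}$, we have $X,Y\ge\frac9{10}(1-\lambda)\min(a,b)$. Then they have in fact moved by at most $\frac49\sqrt{|t|}$. So this bound on $X$ and $Y$ persists, and the displacement is $o(\sqrt{|t|})$. This proves \eqref{near}.

Let $O\in\mathcal U$ and $\sigma=e^{-2\vartheta}\in\Sigma$. A subsequential limit of $y^{r,\vartheta}$ as $r\to-\infty$ satisfies \eqref{S}. So it is an ancient $(a,b)$-flow through $O$, and we call it $z_{\sigma,O}$. By \eqref{near} and \eqref{S}, it has blow-down slope $\sigma$. By Theorem \ref{meet}, at most one solution through $O$ has any given blow-down slope in $[0,\infty]$.

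Now let $y$ be a solution through $O$ that differs from every $z_{\sigma,O}$. By Theorem \ref{meet}, each $\sigma\in\Sigma$ satisfies $\sigma>\overline\sigma(y)$ or $\sigma<\underline\sigma(y)$. As $\Sigma$ is connected, the same alternative holds for all $\sigma$. By symmetry, assume it is the first. If $c(a)>0$, then Theorem \ref{meet} for $y$ and $z_{c(a),O}$ gives an element of $\Sigma$ below $c(a)$, which is impossible. So $c(a)=0$ and $\overline\sigma(y)=0$. By \eqref{near}, $y$ has blow-down slope $0$.

It remains to decide when slope $0$ occurs, given $c(a)=0$. If $a$ is not rapid, take a limit of $z_{\sigma,O}$ as $\sigma\to0$. It satisfies
\begin{equation}\label{W0}
w\le W_\sigma\quad\text{for all }\sigma>0 .
\end{equation}
So $a'=a$, and $b'=b$ by Lemma \ref{exist}(b). By \eqref{near}, its blow-down slope is $0$.

Conversely, let $y$ have blow-down slope $0$. At any point and time, its slope is at most that of the solution through this point with blow-down slope $\sigma\in\Sigma$, by Lemma \ref{order}. So \eqref{W0} holds, and \eqref{tail} gives
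\begin{equation}\label{thin}
b(t)-\eta(\xi,t)\le2\int_{-\infty}^t\frac{dt'}{\xi+a(t')}.
\end{equation}
If $a$ were rapid, this would give $\eta(0,t)\ge b(t)-o(1)$. That is incompatible with blow-down slope $0$, because $b/\sqrt{|t|}\to\infty$. The slope $\infty$ is treated symmetrically.

\smallskip
{\bf Case (ii).} Let $a$ be rapid. For any $b$, the flows $y^r$ satisfy \eqref{W0}, hence \eqref{thin}. So they are locally bounded, and their limit is an $(a,b)$-flow.

Suppose that $y\ne y^*$ is another solution. Let $O$ be any point on it, at any time, and let $\theta_0$ be the angle there. Since $c(a)\ge1/c(b)$, Lemmas \ref{range} and \ref{between} show that $\Theta_r(\vartheta)\to\theta_0$ as $r\to-\infty$, for every $\vartheta$. As $y^{r,\vartheta}$ satisfies the first bound in \eqref{S}, we conclude that $y$ satisfies \eqref{W0} and \eqref{thin}. So for each $\mu\in(0,1)$, it passes below $(-(1-\mu/2)a,\ b-\mu)$ at all sufficiently negative times. An ancient $(a/2,b-1)$-flow exists by the previous paragraph. Lemma \ref{minkowski} gives $y=y^*$, a contradiction.

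\smallskip
{\bf Case (iii).} Here every ancient limit in Lemma \ref{exist}(b) has $(a',b')=(a,b)$. So a solution exists if and only if the $y^r$ are locally bounded. In that case, a limit of $y^{r,0}$ is a solution through any given $O\in\mathcal U$. It is unique by Theorem \ref{meet}.
\end{proof}

\section{Self-similar and exact solutions}\label{examples}

We finish by locating solutions from \cite{H} in Theorem \ref{main}. Each is now characterized without assuming self-similarity or a particular formula. Note that $a=-t$ has $c(a)=0$ and is not rapid.

\begin{itemize}
\item Strip with $a=-t$ and $b=\infty$. Up to translation in $\eta$, the ancient solutions are
\[
e^\eta=\frac{e^{\sigma\xi}-e^{\sigma t}}{\sigma},\qquad\sigma\ge0,
\]
with $\sigma=0$ understood as a limit. Up to rescalings and isometries, these are the translating curves $\xi=e^\eta+t$ and $\sinh y=e^{t-x}$.

\item Strip with $a=b=-t$, $t<0$. Up to translation in $\eta$, the ancient solutions are
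\[
e^\eta=\frac{\sinh\frac\sigma2(\xi-t)}{\sinh\frac\sigma2(-\xi-t)},\qquad\sigma\ge0 .
\]
Up to rescalings and isometries, these are $\xi=-2t\tanh\eta$ and $\sinh x=e^{-t}\sinh y$.

\item Wedge with $a=b=-t$. This is case (i). By \eqref{near}, the lowest solution is the translating curve $2\cosh x=e^{y-t}$. The solutions with $\sigma=1$ are $\sinh(y-d)=e^{t-d}\cosh x$, $d\in\R$. There is one further one-parameter family for every other $\sigma\in[0,\infty]$.

\item Wedge with $a=-C_1e^t$ and $b=C_2e^{-t}$, where $C_1\ge0$ and $C_2>0$. This is case (ii). So each convex rotating curve of \cite{H} is the only ancient solution with its asymptotes.

\item Wedge with $a=b=\kappa\sqrt{-t}$, $\kappa>0$. This is case (iii). For $\kappa<1$ there is no ancient solution, as one sees by letting $r\to-\infty$ in \eqref{barrier}. When $\kappa$ comes from one of the contracting curves of \cite{H}, solutions exist. They form an ordered one-parameter family, and by uniqueness each is symmetric about the $y$-axis.
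\end{itemize}

\end{document}
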